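\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=2.2cm]{geometry}
\setlist[enumerate,1]{label={\normalfont(\roman*)}}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\RN}{\mathbf{R}^N}
\newcommand{\e}{\varepsilon}
\newcommand{\be}{\mathbf{e}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\step}[2]{\medskip\noindent\textbf{Step #1:} \textsl{#2}\par\smallskip}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Cooperative Schr\"odinger systems with potentials]{Minimizing sequences for cooperative nonlinear Schr\"odinger systems with potentials in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

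\begin{abstract}
We minimize the energy of a system of $k$ nonlinear Schr\"odinger equations with potentials on $\RN$ under $k$ mass constraints. The nonlinearity is any cooperative, mass-subcritical $C^1$ function, and each potential is confining or lies below its limit at infinity. For all $N,k\ge1$ we prove, under a coupling condition, that every minimizing sequence is compact if and only if the infimum is strictly decreasing in the unconfined masses. This removes the restriction on the exponents for $N\ge5$ from theorems of Ikoma--Miyamoto and Deng--He--Zhong. We also obtain a necessary and sufficient condition for sign-changing potentials whose positive parts decay faster than every exponential, and we show that no fixed exponential rate suffices.
\end{abstract}

\maketitle

\section{Introduction}

Let $N,k\ge1$ and $\R_+:=[0,\infty)$. The subject of this paper is the following problem: for $\alpha\in\R_+^k$,
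\begin{equation}\label{eq:problem}
\begin{aligned}
e(\alpha)&:=\inf\{E(u)\mid u\in H,\ Q(u)=\alpha\},\qquad Q(u):=(\|u_1\|_{L^2}^2,\dots,\|u_k\|_{L^2}^2),\\
E(u)&:=\frac12\sum_{i=1}^k\int_{\RN}\big(|\nabla u_i|^2+V_i|u_i|^2\big)-\int_{\RN}F(|u_1|,\dots,|u_k|),\\
H&:=\Big\{u\in H^1(\RN,\C^k)\ \Big|\ \|u\|_H^2:=\|u\|_{H^1}^2+\sum_{i=1}^k\int_{\RN}V_i^+|u_i|^2<\infty\Big\}.
\end{aligned}
\end{equation}
We say that $e(\alpha)$ has the \emph{compactness property} if every minimizing sequence has a subsequence converging in $H$. The model case is $k=2$ with
\begin{equation}\label{eq:model}
F(s)=\sum_{i=1}^2\frac{\mu_i}{2p_i+2}s_i^{2p_i+2}+\frac{\beta}{p_3+1}(s_1s_2)^{p_3+1},\qquad \mu_1,\mu_2,\beta>0,\quad 0<p_1,p_2,p_3<\frac2N .
\end{equation}
A nonnegative minimizer solves
\begin{equation}\label{eq:EL}
-\Delta u_i+(V_i+\lambda_i)u_i=\partial_iF(u)\quad\text{in }\RN
\end{equation}
for some $\lambda_i\in\R$, and so gives a standing wave of the corresponding Schr\"odinger system. The compactness property is the variational ingredient in the approach of Cazenave and Lions \cite{CL} to orbital stability.

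Without potentials, compactness up to translations was proved by Shibata \cite{S} and by Gou and Jeanjean \cite{GJ} by means of the coupled rearrangement; see also \cite{Sch}. Ikoma and Miyamoto \cite{IM} treated \eqref{eq:model} with continuous potentials satisfying $V_i\le\lim_{|x|\to\infty}V_i<\infty$, not both constant. They proved the compactness property under the assumption
\begin{equation}\label{eq:p2}
p_1,p_2\le\frac1{N-2}\quad\text{when }N\ge5,
\end{equation}
and they also treated the case of one confining potential. Deng, He and Zhong \cite{DHZ} obtained minimizers for two components, sums of powers and singular potentials $V_i\le0$. For non-radial potentials they too assume \eqref{eq:p2}, for the lowest self-interaction exponents. Hajaiej and Song \cite{HS} consider any number of components under a homogeneity condition in each variable, which for \eqref{eq:model} means $p_3\ge1$. For one equation with a potential and a general nonlinearity, see \cite{IM20,ZZ}.

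Our purpose is to remove \eqref{eq:p2}, the power form of $F$ and the restriction $k=2$, and then to examine how far the sign condition on the potentials can be relaxed. We always assume (F1) and (V0) below, where $2^*=2N/(N-2)$ if $N\ge3$ and $2^*=\infty$ otherwise.
\begin{enumerate}
\item[(F1)] $F\in C^1(\R_+^k)$, $F(0)=0$, $\nabla F(s)=o(|s|)$ as $s\to0$, $|\nabla F(s)|\le C(|s|+|s|^{q-1})$ for some $q\in(2,2^*)$, and $\limsup_{|s|\to\infty}|s|^{-2-4/N}F(s)\le0$.
\item[(V0)] Each $V_i$ is in $L^1_{\rm loc}(\RN,\R)$ and tends to $0$ or to $+\infty$ as $|x|\to\infty$. For some $\sigma\in(0,1)$ and $C>0$ we have $\int V_i^-|\varphi|^2\le\sigma\|\nabla\varphi\|_{L^2}^2+C\|\varphi\|_{L^2}^2$ for all $\varphi\in H^1(\RN)$.
\end{enumerate}
Any finite limit of $V_i$ can be normalized to $0$ by adding a constant. We put
\[
D:=\{i\mid V_i\to0\text{ as }|x|\to\infty\},\qquad \Gamma:=\{\delta\in\R_+^k\mid\delta_i=0\text{ for }i\notin D\},
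\]
and write $E_\infty$, $e_\infty$ for $E$, $e$ with all potentials replaced by $0$. Inequalities between vectors are componentwise, $\be_i$ is the $i$-th unit vector of $\R^k$, and $s_J:=\sum_{j\in J}s_j\be_j$.

The first theorem uses the following conditions.
\begin{enumerate}
\item[(F2)] $\partial_iF$ is nondecreasing in $s_j$ for all $j\ne i$.
\item[(V1)] $V_i\le0$ for every $i\in D$.
\item[(C)] If $J\neq\emptyset$ and $V_j\equiv0$ for all $j\in J$, then $F(s)>F(s_J)+F(s-s_J)$ for all $s\in(0,\infty)^k$.
\item[(M)] $e(\alpha)<e(\alpha-\delta)$ for every $\delta\in\Gamma\setminus\{0\}$ with $\delta\le\alpha$.
\end{enumerate}
Condition (C) says that some potential is nonzero and that a group of components without potentials is coupled to the others. It is void if no $V_i$ vanishes identically.

\begin{theorem}\label{thm:1}
Assume \textup{(F1)}, \textup{(F2)}, \textup{(V0)}, \textup{(V1)} and $\alpha\in(0,\infty)^k$.
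\begin{enumerate}
\item If \textup{(M)} holds, then $e(\alpha)$ is attained.
\item Under \textup{(C)}, $e(\alpha)$ has the compactness property if and only if \textup{(M)} holds.
\item Condition \textup{(M)} holds for every $\alpha$ if $t^{-2-4/N}F(t\be_i)\to\infty$ as $t\to0^+$ for each $i\in D$.
\end{enumerate}
\end{theorem}

We turn to potentials that may change sign.
\begin{enumerate}
\item[(F3)] For each $R>0$ there is $L\geq0$ such that $\partial_iF(s)-\partial_iF(t)\ge-L(s_i-t_i)$ whenever $0\le t\le s$ and $|s|\le R$.
\item[(F4)] For each nonempty $I\subsetneq\{1,\dots,k\}$ there is $j\notin I$ such that $t^{-2}(F(s+t\be_j)-F(s))\to\infty$ as $t\to0^+$, for every $s\in\R^k_+$ with $\{i\mid s_i>0\}=I$.
\item[(V2)] Every $V_i$ is bounded from below, and $\sup_x e^{\nu|x|}V_i(x)<\infty$ for all $i\in D$ and $\nu>0$.
\end{enumerate}
Note that (F3) implies (F2), and that (F4) is void for $k=1$. Condition (V2) holds, for instance, if the potentials are bounded and are nonpositive outside some ball.

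\begin{theorem}\label{thm:2}
Assume \textup{(F1)}, \textup{(F3)}, \textup{(F4)}, \textup{(V0)}, \textup{(V2)} and $\alpha\in(0,\infty)^k$. Then $e(\alpha)$ has the compactness property if and only if \textup{(M)} holds and, in the case $D=\{1,\dots,k\}$, also $e(\alpha)<e_\infty(\alpha)$.
\end{theorem}

For the model case we obtain the following. Observe that $p_3<1$ is automatic when $N\ge2$.

\begin{theorem}\label{thm:3}
Let $F$ be given by \eqref{eq:model}, and assume \textup{(V0)} and $\alpha_1,\alpha_2>0$.
\begin{enumerate}
\item Suppose that $V_1,V_2$ are not both identically zero, and that $V_i^+\in L^1(\RN)$ and $\int_{\RN}V_i\in[-\infty,0]$ for each $i\in D$. Then $e(\alpha)$ has the compactness property.
\item Suppose $p_3<1$ and \textup{(V2)}. Then $e(\alpha)$ has the compactness property if and only if one of the potentials is confining or $e(\alpha)<e_\infty(\alpha)$.
\end{enumerate}
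\end{theorem}

\begin{remark}\label{rem}
\begin{enumerate}
\item Theorem \ref{thm:1} and Theorem \ref{thm:3}(i) each contain Theorems 1.1 and 1.2 of \cite{IM}, without \eqref{eq:p2}. Theorem \ref{thm:1} also removes this restriction from the existence statement of \cite{DHZ}. We make no claim that the multipliers $\lambda_i$ are positive.
\item If all $V_i$ vanish, the proof of Theorem \ref{thm:1} gives compactness up to translations, provided (M) holds and the inequality in (C) holds for all nonempty proper subsets $J$.
\item Some attraction between the components is needed. If $\beta\le0$ in \eqref{eq:model} and $V_2\equiv0$, then $e(\alpha)=e(\alpha_1,0)+e_\infty(0,\alpha_2)$, and compactness fails by Lemma \ref{lem:basic}(ii).
\end{enumerate}
\end{remark}

One might hope that $e(\alpha)<e_\infty(\alpha)$ is the correct criterion for \eqref{eq:model} for all potentials tending to $0$. This is false: both hypotheses of Theorem \ref{thm:3}(ii) are needed.

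\begin{proposition}\label{prop:sharp}
Fix $N$, $p_1,p_2,p_3\in(0,2/N)$ and $\alpha_1,\alpha_2>0$.
\begin{enumerate}
\item For every $\nu>0$ there are $\mu_1,\mu_2,\beta,\Lambda>0$ and $0\ge V_1\in C_c(\RN)$ such that, for \eqref{eq:model} and $V_2=\Lambda e^{-\nu|x|}$, we have $e(\alpha)<e_\infty(\alpha)$ but $e(\alpha)$ is not attained.
\item If $p_3\ge1$, the same happens for suitable $\mu_1,\mu_2,\beta>0$ and $V_1,V_2\in C_c(\RN)$.
\end{enumerate}
\end{proposition}

We now compare our method with the earlier one. As in Lions' theory \cite{L}, the task is to exclude a splitting into a minimizer $u$ and a minimizer $w$ of the problem at infinity. In \cite{IM,DHZ} one tests with $u+w(\cdot-y)$ and applies interaction estimates of Bahri--Li type \cite{BL}. These rest on sharp exponential decay, and hence on $\lambda_i>0$. That positivity comes from a Liouville theorem, which is where \eqref{eq:p2} enters.

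We instead replace $u$ and $w(\cdot-y)$ by their pointwise maximum and minimum, and we send the \emph{minimum} to infinity. This preserves the total mass and, under (V1), does not raise the total energy. The minimum is therefore a minimizer, hence of class $C^1$, for every $y$. Sliding $w$ then produces a corner, which is a contradiction. No decay estimate and no information on $\lambda_i$ is used. For Theorem \ref{thm:2} we make the gain from the corner quantitative.

Comparing minimizers through maxima and minima is a classical idea in Aubry--Mather theory; see Moser \cite{M}. Smallness conditions of exponential type on the unfavourable part of the coefficients go back to \cite{BL}, at fixed frequency. Theorem \ref{thm:3}(i) uses a different tool, the convexity inequality for gradients \cite[Theorem 7.8]{LL}.

Section \ref{sec:2} reduces the problem to the study of pairs $(u,w)$ as above. Theorems \ref{thm:1}, \ref{thm:2} and \ref{thm:3} are proved in Sections \ref{sec:3}, \ref{sec:4} and \ref{sec:5}. The examples of Proposition \ref{prop:sharp} are constructed in Appendix \ref{sec:A}.

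\section{Preliminaries}\label{sec:2}

In this section (F1) and (V0) are in force, and masses may have zero entries. Since zero potentials satisfy (V0), every statement also applies to $E_\infty$ and $e_\infty$. Integrals are over $\RN$ unless otherwise indicated, and $w_y:=w(\cdot-y)$. Write $E=\frac12A-\Phi$, where
\[
A(u):=\sum_{i=1}^k\int\big(|\nabla u_i|^2+V_i|u_i|^2\big),\qquad \Phi(u):=\int F(|u_1|,\dots,|u_k|).
\]
By (V0), $A$ is a bounded quadratic form on $H$ and
\begin{equation}\label{eq:coercive}
A(u)\ge(1-\sigma)\|u\|_H^2-C\|u\|_{L^2}^2 .
\end{equation}
By (F1), on each bounded subset of $H^1$ and for every $\e>0$,
\begin{equation}\label{eq:Phi}
|\Phi(u)|\le\e+C_\e\|u\|_{L^q}^q,\qquad|\Phi(u)-\Phi(v)|\le C\big(\|u-v\|_{L^2}+\|u-v\|_{L^q}\big).
\end{equation}
Thus $E$ is Lipschitz on bounded subsets of $H$, which has the following consequence.
\begin{enumerate}
\item[(R)] Let $u$ lie in a fixed bounded subset of $H$, with $\|u_i\|_{L^2}^2\ge c>0$. If we multiply $u_i$ by a positive constant so that $\|u_i\|_{L^2}^2$ drops by $\theta\in[0,c/2]$, then $E(u)$ changes by at most $C\theta$.
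\end{enumerate}
Recall also that passing from $u$ to $(|u_1|,\dots,|u_k|)$ preserves $Q$ and does not increase $E$.

\begin{lemma}\label{lem:basic}
\begin{enumerate}
\item We have $e(\alpha)>-\infty$, and each set $\{u\mid Q(u)\le\alpha,\ E(u)\le c\}$ is bounded in $H$.
\item We have $e_\infty\le0$ and
\begin{equation}\label{eq:sub}
e(\gamma+\delta)\le e(\gamma)+e_\infty(\delta)\qquad\text{for }\gamma\in\R_+^k,\ \delta\in\Gamma .
\end{equation}
If equality holds and $\delta\ne0$, then $e(\gamma+\delta)$ does not have the compactness property.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Combine \eqref{eq:coercive}, the bound $F(s)\le C_\e|s|^2+\e|s|^{2+4/N}$ and the Gagliardo--Nirenberg inequality $\|u\|_{L^{2+4/N}}^{2+4/N}\le C\|u\|_{L^2}^{4/N}\|\nabla u\|_{L^2}^2$.

(ii) By \eqref{eq:Phi}, $E_\infty(t^{N/2}v(t\,\cdot))\to0$ as $t\to0^+$, so $e_\infty\le0$. Take minimizing sequences $(\varphi_n)$ for $e(\gamma)$ and $(\psi_n)$ for $e_\infty(\delta)$ with compact supports. Choose $y_n$ so that $\psi_n(\cdot-y_n)$ is supported outside $B_n\cup\operatorname{supp}\varphi_n$. Then $\varphi_n+\psi_n(\cdot-y_n)$ has mass $\gamma+\delta$, and its energy tends to $e(\gamma)+e_\infty(\delta)$ because $\delta\in\Gamma$. If $\delta\ne0$, this sequence has no subsequence converging in $L^2$.
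\end{proof}

Define
\[
\cK(\alpha):=\big\{u\in H\ \big|\ u\ge0,\ \ \alpha-Q(u)\in\Gamma,\ \ E(u)+e_\infty(\alpha-Q(u))=e(\alpha)\big\}.
\]
We call $(u,w)\in H\times H^1(\RN,\R^k)$ an \emph{optimal pair} if
\[
u,w\ge0,\qquad Q(w)\in\Gamma,\qquad E(u)+E_\infty(w)=e(Q(u)+Q(w)).
\]
By \eqref{eq:sub}, the energy identity in each definition always holds with ``$\ge$''. Equality forces $u$ to be a minimizer for $e(Q(u))$ and, in an optimal pair, $w$ to be a minimizer for $e_\infty(Q(w))$.

\begin{lemma}\label{lem:limit}
Let $(u_n)$ be a minimizing sequence for $e(\alpha)$ with $u_n\rightharpoonup u$ in $H$. Then $(|u_1|,\dots,|u_k|)\in\cK(\alpha)$. If $Q(u)=\alpha$, then $u_n\to u$ in $H$.
\end{lemma}

\begin{proof}
Put $r_n:=u_n-u$ and $\delta:=\alpha-Q(u)$. Then $r_n\to0$ in $L^2_{\rm loc}$ and $Q(r_n)\to\delta$. If $V_i\to\infty$, then $r_{n,i}\to0$ in $L^2$, so $\delta\in\Gamma$. Weak convergence and the Brezis--Lieb lemma \cite{BrL} give
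\begin{equation}\label{eq:split}
E(u_n)=E(u)+E(r_n)+o(1).
\end{equation}
Given $\e>0$, take smooth $\chi,\eta$ with $\chi^2+\eta^2=1$, with $\chi$ compactly supported, and with $V_i\ge-\e$ on $\operatorname{supp}\eta$ for all $i$. By \eqref{eq:coercive},
\[
A(r_n)=A(\chi r_n)+A(\eta r_n)-\int(|\nabla\chi|^2+|\nabla\eta|^2)|r_n|^2\ge\|\nabla(\eta r_n)\|_{L^2}^2-\e\|r_n\|_{L^2}^2+o(1).
\]
Let $v_n$ be obtained from $\eta r_n$ by deleting the components with $\delta_i=0$ and normalizing the others so that $Q(v_n)=\delta$. Then $v_n-r_n\to0$ in $L^2\cap L^q$ and $\|\nabla v_n\|_{L^2}\le\|\nabla(\eta r_n)\|_{L^2}+o(1)$. Since $\e$ is arbitrary, \eqref{eq:Phi} gives $\liminf E(r_n)\ge e_\infty(\delta)$. Hence $E(u)+e_\infty(\delta)\le e(\alpha)$, which proves the first claim.

If $\delta=0$, then $E(u)=e(\alpha)$ and $\Phi(r_n)\to0$. So $A(r_n)\to0$ by \eqref{eq:split}, and $r_n\to0$ in $H$ by \eqref{eq:coercive}.
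\end{proof}

\begin{lemma}\label{lem:pair}
Let $u\in\cK(\alpha)$ and $\delta:=\alpha-Q(u)$.
\begin{enumerate}
\item If $e_\infty(\delta)=0$ and \textup{(M)} holds, then $\delta=0$.
\item If $e_\infty(\delta)<0$, then there is $w\ne0$ such that $(u,w)$ is an optimal pair, $Q(w)\le\delta$, and
\begin{equation}\label{eq:three}
E(u)+E_\infty(w)+e_\infty(\delta-Q(w))=e(\alpha).
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
In case (i) we have $e(\alpha)=E(u)=e(\alpha-\delta)$, so $\delta=0$.

In case (ii), \eqref{eq:Phi} shows that a minimizing sequence for $e_\infty(\delta)$ does not tend to $0$ in $L^q$. By Lions' vanishing lemma \cite[Part II, Lemma I.1]{L}, suitable translates have a nonzero weak limit along a subsequence. Lemma \ref{lem:limit}, applied with zero potentials, yields $w\ge0$, $w\ne0$, with $Q(w)\le\delta$ and $E_\infty(w)+e_\infty(\delta-Q(w))=e_\infty(\delta)$. This is \eqref{eq:three}. Comparing it with
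\[
e(\alpha)\le e(Q(u)+Q(w))+e_\infty(\delta-Q(w)),
\]
we see that $(u,w)$ is an optimal pair.
\end{proof}

\begin{lemma}\label{lem:reg}
Assume also \textup{(F2)}. Let $u\ge0$ be a minimizer for $e(Q(u))$, and let $u_i\not\equiv0$.
\begin{enumerate}
\item We have $u_i>0$ a.e., and \eqref{eq:EL} holds in the sense of distributions with
\begin{equation}\label{eq:lambda}
\lambda_i\|u_i\|_{L^2}^2=\int\big(\partial_iF(u)u_i-|\nabla u_i|^2-V_iu_i^2\big).
\end{equation}
\item If all the potentials are bounded from below, then $u$ is bounded. If in addition $V_i$ is bounded, then $u_i$ is $C^1$, Lipschitz and everywhere positive, and tends to $0$ at infinity.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $0\le\psi\in H^1\cap L^\infty$ have compact support. Replace $u_i$ by the normalization of $u_i+t\psi$ and differentiate the energy at $t=0^+$. This gives
\[
\int\nabla u_i\cdot\nabla\psi+(V_i+\lambda_i)u_i\psi\ge\int\partial_iF(u)\psi .
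\]
By (F2) and (F1),
\begin{equation}\label{eq:lower}
\partial_iF(u)\ge\partial_iF(u_i\be_i)\ge-C(u_i+u_i^{q-1}).
\end{equation}
So $\int\nabla u_i\cdot\nabla\psi+c\,u_i\psi\ge0$ for some $0\le c\in L^1_{\rm loc}$. We use a classical logarithmic estimate (cf.\ \cite{BP}). For $\varphi\in C_c^\infty$, the choice $\psi=\varphi^2/(u_i+\e)$ gives
\[
\int\varphi^2|\nabla\log(1+u_i/\e)|^2\le4\int|\nabla\varphi|^2+2\int c\,\varphi^2 .
\]
If $u_i$ vanished on a set of positive measure, Poincar\'e's inequality would bound $\log(1+u_i/\e)$ in $L^2_{\rm loc}$ as $\e\to0$. This would force $u_i\equiv0$. Hence $u_i>0$ a.e. By dominated convergence the energy is then differentiable at $t=0$ from both sides, and \eqref{eq:EL} follows.

(ii) The sum $S:=\sum_ju_j$ satisfies $-\Delta S+S\le C(S+S^{q-1})$. Hence $S\le C\,G*(S+S^{q-1})$, where $G$ is the Green function of $-\Delta+1$. Since $q<2^*$, the usual bootstrap bounds $\|S\|_{L^\infty}$ in terms of $N$, $q$, $C$ and $\|S\|_{H^1}$. If $V_i$ is bounded, \eqref{eq:EL} gives $u_i\in W^{2,p}(\RN)$ for all $p\in[2,\infty)$. Positivity follows from \eqref{eq:lower} and the strong maximum principle.
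\end{proof}

\section{Proof of Theorem \ref{thm:1}}\label{sec:3}

We write $\vee$ and $\wedge$ for the componentwise maximum and minimum.

\subsection{An inequality for maxima and minima}

\begin{lemma}\label{lem:lattice}
Assume \textup{(F2)}. Then
\begin{equation}\label{eq:supermod}
F(s\vee t)+F(s\wedge t)\ge F(s)+F(t)\qquad\text{for all }s,t\in\R_+^k .
\end{equation}
Suppose moreover that $V_i^+$ is bounded for $i\in D$. Let $0\le u\in H$ and $0\le w\in H^1$ with $Q(w)\in\Gamma$. Then $a:=u\vee w$ and $b:=u\wedge w$ satisfy $Q(a)+Q(b)=Q(u)+Q(w)$, $Q(b)\in\Gamma$, and
\begin{equation}\label{eq:lattice}
E(a)+E_\infty(b)\le E(u)+E_\infty(w)+\frac12\sum_{i\in D}\int V_i\,(w_i^2-u_i^2)^+ .
\end{equation}
\end{lemma}

\begin{proof}
Put $d:=s\vee t-s=t-s\wedge t$. The left side of \eqref{eq:supermod} minus the right side equals
\[
\int_0^1\sum_id_i\big[\partial_iF(s+\tau d)-\partial_iF(s\wedge t+\tau d)\big]\,d\tau .
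\]
We have $s\ge s\wedge t$, with equality in each coordinate where $d_i>0$. So the integrand is nonnegative by (F2).

Next, almost everywhere, $a_i^2+b_i^2=u_i^2+w_i^2$ and $|\nabla a_i|^2+|\nabla b_i|^2=|\nabla u_i|^2+|\nabla w_i|^2$. Also $a_i^2=u_i^2+(w_i^2-u_i^2)^+$. Together with \eqref{eq:supermod}, these identities give the remaining claims.
\end{proof}

\subsection{The sliding argument}

\begin{proposition}\label{prop:slide}
Assume \textup{(F2)} and \textup{(V1)}, and let $(u,w)$ be an optimal pair. Then, for each $i$, either $u_i\equiv0$ or $w_i\equiv0$.
\end{proposition}

\begin{proof}
Suppose that $u_i\not\equiv0$ and $W:=w_i\not\equiv0$. By Lemma \ref{lem:reg}, $W$ is $C^1$ and tends to $0$ at infinity.

By (V1), the last term of \eqref{eq:lattice} is nonpositive. Hence $(u\vee w_y,\,u\wedge w_y)$ is an optimal pair for every $y\in\RN$. In particular, $u\wedge w_y$ is a minimizer of a problem without potentials. By Lemma \ref{lem:reg},
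\begin{equation}\label{eq:C1}
b^y:=\min\{u_i,W_y\}\ \text{ has a $C^1$ representative for every }y\in\RN .
\end{equation}

Fix $t$ with $0<t<\min\{\operatorname{ess\,sup}u_i,\ \max W\}$, and put $v:=\min\{u_i,t\}$. On the open set $\{W_y>t\}$ we have $v=\min\{b^y,t\}$ a.e., and these sets cover $\RN$. Thus $v$ has a continuous representative, which is $C^1$ on $\{v<t\}$. Since $v\in L^2$ and $\max v=t$, it takes every value in $(0,t)$.

By the mean value theorem along a ray, there is $z_0$ with $\tau:=W(z_0)\in(0,t)$ and $\xi:=\nabla W(z_0)\ne0$. Choose $x_0$ with $v(x_0)=\tau$. Let $z$ be any point with $W(z)=\tau$, and put $y:=x_0-z$. Near $x_0$ we have $b^y=\min\{v,W_y\}$. So the $C^1$ function $b^y$ touches both $v$ and $W_y$ from below at $x_0$, and therefore $\nabla v(x_0)=\nabla W(z)$. It follows that
\[
\nabla W\equiv\xi\quad\text{on the level set }\{W=\tau\}.
\]
Now let $z$ maximize $z\cdot\xi$ over the compact set $\{W\ge\tau\}$. Then $W(z)=\tau$, and $W(z+s\xi)=\tau+s|\xi|^2+o(s)>\tau$ for small $s>0$. This contradicts the choice of $z$.
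\end{proof}

\subsection{Proof of Theorem \ref{thm:1}}
Take any minimizing sequence for $e(\alpha)$. By Lemmas \ref{lem:basic} and \ref{lem:limit}, a subsequence converges weakly, and the moduli of the components of its limit form an element $u^0\in\cK(\alpha)$.

\step{1}{Proof of (i).}
Suppose that $u^m\in\cK(\alpha)$ is given and that $e_\infty(\alpha-Q(u^m))<0$. Let $w\ne0$ be given by Lemma \ref{lem:pair}(ii). By Proposition \ref{prop:slide}, $u^m$ and $w$ have no nonzero component in common. Hence
\[
u^{m+1}:=u^m+w=u^m\vee w
\]
has mass $Q(u^m)+Q(w)$, and $u^m\wedge w=0$. Lemma \ref{lem:lattice} gives $E(u^{m+1})\le E(u^m)+E_\infty(w)$. Since $(u^m,w)$ is an optimal pair,
\begin{equation}\label{eq:equal}
E(u^m+w)=E(u^m)+E_\infty(w),
\end{equation}
and $u^{m+1}\in\cK(\alpha)$ by \eqref{eq:three}.

Each such step increases the number of nonzero components. So for some $\ell\le k$ we reach $u^\ell\in\cK(\alpha)$ with $e_\infty(\alpha-Q(u^\ell))=0$. Under (M), Lemma \ref{lem:pair}(i) gives $Q(u^\ell)=\alpha$, and $u^\ell$ is a minimizer.

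\step{2}{Proof of (ii).}
Assume (C) and (M). If $\ell=0$, the subsequence converges strongly by Lemma \ref{lem:limit}. Suppose that $\ell\ge1$, and write $u^\ell=u+w$ with $u=u^{\ell-1}$. Let $J\ne\emptyset$ be the set of indices with $w_j\not\equiv0$. Since $Q(u^\ell)=\alpha$, Lemma \ref{lem:reg} gives $u(x)+w(x)\in(0,\infty)^k$ a.e. Moreover $w=(u+w)_J$. Identity \eqref{eq:equal} reads
\[
\int\big[F(u+w)-F(u)-F(w)\big]-\frac12\sum_{j\in J}\int V_jw_j^2=0 .
\]
By \eqref{eq:supermod} and (V1), every term must vanish. Thus $V_j\equiv0$ for all $j\in J$, and $F(u+w)=F(u)+F(w)$ a.e. This contradicts (C).

Conversely, suppose that (M) fails for some $\delta$. Then $e(\alpha-\delta)\le e(\alpha)\le e(\alpha-\delta)+e_\infty(\delta)$ and $e_\infty(\delta)\le0$. So equality holds in \eqref{eq:sub}, and compactness fails by Lemma \ref{lem:basic}(ii). This part uses only (F1) and (V0).

\step{3}{Proof of (iii).}
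Let $\delta\in\Gamma$ with $\delta_i>0$, and take $0\le\varphi\in C_c^\infty$ with $\|\varphi\|_{L^2}^2=\delta_i$. The hypothesis gives $t^{-2}E_\infty(t^{N/2}\varphi(t\,\cdot)\be_i)\to-\infty$ as $t\to0^+$. Hence
\[
e_\infty(\delta)\le e_\infty(\delta_i\be_i)+e_\infty(\delta-\delta_i\be_i)<0,
\]
and (M) follows from \eqref{eq:sub}. This part, too, uses only (F1) and (V0). \qed

\medskip
In the situation of Remark \ref{rem}(ii), (M) gives $e_\infty(\alpha)<0$. After translations we may therefore assume $u^0\ne0$, and then the set $J$ in Step 2 is proper.

\section{Proof of Theorem \ref{thm:2}}\label{sec:4}

Throughout this section we assume the hypotheses of Theorem \ref{thm:2}.

\begin{lemma}\label{lem:full}
If $u\in\cK(\alpha)$ and $u\ne0$, then no component of $u$ vanishes identically.
\end{lemma}

\begin{proof}
Otherwise apply (F4) to $I:=\{i\mid u_i\not\equiv0\}$, and let $j\notin I$ be the resulting index. Put $\delta:=\alpha-Q(u)$, so that $\delta_j=\alpha_j>0$. Take $0\le\varphi\in C_c^\infty$ with $\|\varphi\|_{L^2}=1$. For small $t>0$, \eqref{eq:sub} and (R) give
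\[
E(u)+e_\infty(\delta)=e(\alpha)\le E(u+t\varphi\be_j)+e_\infty(\delta-t^2\be_j)\le E(u+t\varphi\be_j)+e_\infty(\delta)+Ct^2 .
\]
Since $u_j\equiv0$, it follows that $\int t^{-2}[F(u+t\varphi\be_j)-F(u)]\le C$. By \eqref{eq:supermod}, the integrand is at least $t^{-2}F(t\varphi\be_j)\ge-C\varphi^2$. By (F4) and Lemma \ref{lem:reg}(i), it tends to $\infty$ a.e.\ on $\{\varphi>0\}$. This contradicts Fatou's lemma.
\end{proof}

\begin{proposition}\label{prop:barrier}
If $(u,w)$ is an optimal pair and no component of $u$ vanishes identically, then $w=0$.
\end{proposition}

\begin{proof}
Suppose that $J:=\{j\mid w_j\not\equiv0\}\subset D$ is nonempty. By Lemma \ref{lem:reg}, $K:=\sup|u|+\sup|w|$ is finite. For $j\in J$, the functions $u_j$ and $w_j$ are positive and Lipschitz, and tend to $0$ at infinity. By \eqref{eq:lower} there is $\omega>0$ with $-\Delta u_j+\omega u_j\ge0$ for $j\in J$. Let $L$ be the constant in (F3) for $R=K$.

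\step{1}{A barrier.}
Let $\nu\ge\max\{2N,\sqrt{2\omega}\}$; it will be fixed in Step 3. The function $h:=c\,e^{-\nu|x|}$ satisfies
\begin{equation}\label{eq:h}
\Delta h\ge\tfrac12\nu^2h\ge\omega h\qquad\text{for }|x|\ge1 .
\end{equation}
Choose $c=c(\nu)>0$ so that $2h\le u_j$ on $\overline{B_1}$ for all $j\in J$. By comparison, $2h\le u_j$ on $\RN$. By (V2) there is $R_0=R_0(\nu)\ge1$ such that
\begin{equation}\label{eq:R0}
KV_j^+\le h\qquad\text{for }|x|\ge R_0,\ j\in J .
\end{equation}

\step{2}{The cost of taking the maximum and the minimum.}
Let $|y|$ be large. The closed set $\bigcup_{j\in J}\{u_j\le w_{y,j}\}$ is nonempty, because $u_j\to0$ at infinity. Let $x_0$ be a point of this set nearest to the origin, and put $\rho:=|x_0|$. Since $w_y\to0$ locally uniformly, $\rho\to\infty$ as $|y|\to\infty$. For some $i\in J$, the function $z:=u_i-w_{y,i}$ vanishes at $x_0$. Put $a:=u\vee w_y$ and $b:=u\wedge w_y$. Since $w_y\le u$ in $B_\rho$, Lemma \ref{lem:lattice} gives
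\begin{equation}\label{eq:cost}
E(a)+E_\infty(b)\le E(u)+E_\infty(w)+\e(\rho),\qquad \e(\rho):=\tfrac12\|w\|_{L^2}^2\max_{j\in J}\sup_{|x|\ge\rho}V_j^+ .
\end{equation}

\step{3}{The gain from separating them.}
Set
\[
\phi:=(h-|z|)^+,\qquad T:=\int h\phi,\qquad a':=a+\tfrac12\phi\,\be_i,\qquad b':=b-\tfrac12\phi\,\be_i .
\]
On any fixed ball we have $z>h$ once $|y|$ is large, because $u_i\ge2h$. Hence $\phi=0$ on $B_{R_0}$ for large $|y|$, and $T\to0$ as $|y|\to\infty$. Where $\phi>0$ we have $b_i\ge u_i-|z|\ge h\ge\phi$. Thus $0\le b'\le a'\le u+w_y$. Note that
\[
a_i'+b_i'=a_i+b_i,\qquad a_i-b_i=|z|,\qquad a_i'-b_i'=|z|+\phi,
\]
and that $|z|+\phi=h$ on $\{\phi>0\}$.

We compare each term of $E(a')+E_\infty(b')$ with the corresponding term of $E(a)+E_\infty(b)$. By the parallelogram law and \eqref{eq:h}, the gradient terms change by
\[
\frac14\int\Big(\big|\nabla(|z|+\phi)\big|^2-\big|\nabla|z|\big|^2\Big)=\frac14\int\big(2\nabla h\cdot\nabla\phi-|\nabla\phi|^2\big)\le-\frac12\int\phi\,\Delta h\le-\frac{\nu^2}4T .
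\]
By \eqref{eq:R0}, the potential term changes by $\frac14\int V_i(a_i+a_i')\phi\le\frac12T$. By (F3), pointwise,
\[
F(a')+F(b')-F(a)-F(b)=\int_0^{\phi/2}\big[\partial_iF(a+\tau\be_i)-\partial_iF(b-\tau\be_i)\big]\,d\tau\ge-\frac L2h\phi .
\]
Finally, the total mass of the $i$-th components increases by $\theta:=\frac12\int\phi(2h-\phi)\in[0,T]$.

We remove this excess mass by multiplying $a_i'$ by a constant, and call the result $a''$. The gradient computation above and $a'\le u+w_y$ show that $\|a'\|_H$ is bounded independently of $\nu$ and $y$. Also $\|a_i'\|_{L^2}\ge\|u_i\|_{L^2}$. So, for large $|y|$, (R) gives $E(a'')\le E(a')+C_0T$ with $C_0$ independent of $\nu$ and $y$.

Now fix $\nu$ so large that $\nu^2/4-1/2-L/2-C_0\ge1$. Together with \eqref{eq:cost}, we obtain
\[
E(a'')+E_\infty(b')\le E(u)+E_\infty(w)+\e(\rho)-T .
\]
Since $Q(a'')+Q(b')=Q(u)+Q(w)$ and $Q(b')\in\Gamma$, the left side is at least $e(Q(u)+Q(w))=E(u)+E_\infty(w)$. Therefore $T\le\e(\rho)$.

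\step{4}{Conclusion.}
Let $L_1$ be a Lipschitz constant for $z$, independent of $y$. Put $h_0:=c\,e^{-\nu(\rho+1)}$ and $r:=h_0/(2L_1)$, so that $r\le1$ for large $|y|$. On $B_r(x_0)$ we have $h\ge h_0$ and $|z|\le h_0/2$. Hence
\[
\e(\rho)\ge T\ge\tfrac12h_0^2\,|B_r|=c'e^{-(N+2)\nu\rho},
\]
with $c'>0$ independent of $y$. On the other hand, (V2) gives $\e(\rho)\le Ce^{-(N+3)\nu\rho}$. Letting $|y|\to\infty$, we reach a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:2}]
The necessity of (M) was shown in Section \ref{sec:3}. If $D=\{1,\dots,k\}$, the necessity of $e(\alpha)<e_\infty(\alpha)$ is Lemma \ref{lem:basic}(ii) with $\gamma=0$.

For sufficiency, let $u\in\cK(\alpha)$ come from a weakly convergent minimizing sequence, as in Lemma \ref{lem:limit}, and put $\delta:=\alpha-Q(u)$. If $u=0$, then $\alpha\in\Gamma$ and $e(\alpha)=e_\infty(\alpha)$, which is excluded. So no component of $u$ vanishes identically, by Lemma \ref{lem:full}. Proposition \ref{prop:barrier} and Lemma \ref{lem:pair}(ii) then give $e_\infty(\delta)=0$. By Lemma \ref{lem:pair}(i), $\delta=0$, and the sequence converges strongly by Lemma \ref{lem:limit}.
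\end{proof}

\section{Proof of Theorem \ref{thm:3}}\label{sec:5}

The function \eqref{eq:model} satisfies (F1), and it satisfies (F3) with $L=0$. It satisfies (F4) when $p_3<1$. Step 3 of Section \ref{sec:3} shows that $e_\infty(\delta)<0$ for $\delta\ne0$, and that (M) holds. Thus (ii) is a special case of Theorem \ref{thm:2}.

To prove (i), suppose that compactness fails. By Lemma \ref{lem:limit} there is $u\in\cK(\alpha)$ with $Q(u)\ne\alpha$. If $u\ne0$, let $w$ be given by Lemma \ref{lem:pair}(ii). If $u=0$, then $D=\{1,2\}$ and $e(\alpha)=e_\infty(\alpha)$; in this case let $w\ge0$ be a minimizer for $e_\infty(\alpha)$, which exists by Theorem \ref{thm:1}(i). In both cases $(u,w)$ is an optimal pair, $w\ne0$, and $w$ is bounded.

Put $g(y):=\sum_{i\in D}\int V_iw_{y,i}^2$. By Tonelli's theorem,
\[
\int g(y)\,dy=\sum_{i\in D}\|w_i\|_{L^2}^2\int V_i\le0,
\]
where terms with $w_i\equiv0$ are omitted. So we can fix $y$ with $g(y)\le0$.

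Suppose first that $u\ne0$, and define $U_i:=(u_i^2+w_{y,i}^2)^{1/2}$. Then $Q(U)=Q(u)+Q(w)$. By the Cauchy--Schwarz inequality,
\[
|\nabla U_i|^2\le|\nabla u_i|^2+|\nabla w_{y,i}|^2,\qquad U_1U_2\ge u_1u_2+w_{y,1}w_{y,2}.
\]
Since $t\mapsto t^{p+1}$ is strictly superadditive for $p>0$, we get $F(U)\ge F(u)+F(w_y)$. This inequality is strict at every point where both vectors $u$ and $w_y$ are nonzero. Indeed, if they have a common positive entry, the corresponding self-interaction term gives strictness. If they do not, then $U_1U_2>0=u_1u_2+w_{y,1}w_{y,2}$. By Lemma \ref{lem:reg}(i), the inequality is therefore strict a.e., and
\[
E(U)<E(u)+E_\infty(w)+\tfrac12g(y)\le e(Q(U)).
\]
This is impossible.

If $u=0$, then $E(w_y)=e(\alpha)+\frac12g(y)\le e(\alpha)$. So $w_y$ is a minimizer for both $e(\alpha)$ and $e_\infty(\alpha)$, and its components are positive. Subtracting the two systems \eqref{eq:EL} shows that $V_1$ and $V_2$ are constant, hence zero. This contradicts the hypothesis. \qed

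\appendix

\section{Proof of Proposition \ref{prop:sharp}}\label{sec:A}

Take $\mu_2=1$ and $\mu_1=\beta\in(0,1]$. Let $V_2\ge0$ be continuous and tend to $0$ at infinity. Let $V_1=-d\psi$, where $0\le\psi\in C_c(B_1)$ is fixed and nonzero. Put
\[
\Sigma:=\inf\Big\{\int\big(|\nabla\varphi|^2+V_1\varphi^2\big)\ \Big|\ \|\varphi\|_{L^2}=1\Big\},
\]
so that $\Sigma\to-\infty$ as $d\to\infty$. We have $e(\alpha)\le e(\alpha_1,0)\le\alpha_1\Sigma/2$, while $e_\infty(\alpha)$ is bounded from below uniformly in $\beta$. From now on $d$ is so large that $e(\alpha)<e_\infty(\alpha)$ for all such $\beta$ and $V_2$.

Suppose that $u\ge0$ is a minimizer. Put $P:=\frac{\beta}{p_3+1}\int(u_1u_2)^{p_3+1}$, so that $E(u)=E(u_1,0)+E(0,u_2)-P$. From $E(u)\le0$ we get
\begin{equation}\label{eq:A1}
\|u\|_{H^1}^2+\int V_2u_2^2\le C,\qquad P\le C\beta,
\end{equation}
where $C$ depends on $d$ but not on $\beta$ or $V_2$. We also have
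\[
E(u)\le e(\alpha_1,0)+e_\infty(0,\alpha_2),\qquad E(u_1,0)\ge e(\alpha_1,0),\qquad E(0,u_2)\ge e_\infty(0,\alpha_2)+\tfrac12\int V_2u_2^2 .
\]
These inequalities give
\begin{equation}\label{eq:A2}
E(u_1,0)\le e(\alpha_1,0)+P,\qquad E(0,u_2)\le e_\infty(0,\alpha_2)+P,\qquad \tfrac12\int V_2u_2^2\le P .
\end{equation}
By \eqref{eq:lambda}, $\lambda_1\alpha_1\ge-2E(u_1,0)$ and $\lambda_2\alpha_2\ge-2E(0,u_2)$. Hence
\begin{equation}\label{eq:A3}
\lambda_1\ge|\Sigma|-C\beta,\qquad\lambda_2\ge2|e_\infty(0,\alpha_2)|/\alpha_2-C\beta .
\end{equation}

\begin{proof}[Proof of (i)]
The substitution $u\mapsto t^{N/2}u(t\,\cdot)$ preserves the masses and the form of the problem, while multiplying the decay rate by $t$. So it suffices to treat one value of $\nu$. Let $V_2=\Lambda e^{-\nu|x|}$ with $\nu\le1$. By \eqref{eq:A3} we can fix $\beta$ and $\kappa>0$ so that $\lambda_1,\lambda_2\ge2\kappa^2$. All constants below are independent of $\Lambda$ and $\nu$.

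Since $V_2+\lambda_2\ge0$, the proof of Lemma \ref{lem:reg}(ii) gives $S:=u_1+u_2\le C$. Thus $-\Delta S\le CS$, and $S(x)\le C\|S\|_{L^2(B_1(x))}$ by the local estimate for subsolutions \cite[Theorem 8.17]{GT}. Choose $\e_0>0$ so that $\partial_1F(u)+\partial_2F(u)\le\kappa^2S$ wherever $S\le\e_0$. By the local estimate and the mass constraint, the set $\Omega:=B_1\cup\{S>\e_0\}$ is covered by balls $B_2(x_1),\dots,B_2(x_K)$, with $K$ a constant. Since $-\Delta S+\kappa^2S\le C\mathbf 1_\Omega$, the decay of the Green function gives
\begin{equation}\label{eq:A4}
S(x)\le C\sum_{l=1}^Ke^{-\kappa|x-x_l|}.
\end{equation}
Hence there are a constant $R$ and an index $m$ with $\int_{B_R(x_m)}u_2^2\ge\alpha_2/(2K)$. With $\rho:=|x_m|$, we obtain
\begin{equation}\label{eq:A5}
c\Lambda e^{-\nu\rho}\le\int_{B_R(x_m)}V_2u_2^2\le C .
\end{equation}
In particular, $\rho$ is large when $\Lambda$ is large.

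Choose $r\in[\rho/4,\rho/2]$ at distance at least $\rho/(10K)$ from every $|x_l|$. Take cutoff functions with $\chi^2+\eta^2=1$, $\chi=1$ on $B_r$, $\chi=0$ outside $B_{r+1}$, and uniformly bounded gradients. For large $\rho$ we have $V_1\eta=0$, and $\eta=1$ on $B_R(x_m)$. Therefore
\[
E(u)\ge E(\chi u)+E_\infty(\eta u)+\frac12\int_{B_R(x_m)}V_2u_2^2-C\int_{B_{r+1}\setminus B_r}S^2 .
\]
By \eqref{eq:sub}, $E(\chi u)+E_\infty(\eta u)\ge e(\alpha)=E(u)$. So \eqref{eq:A4} and \eqref{eq:A5} yield
\[
\Lambda e^{-\nu\rho}\le C\rho^{N-1}e^{-\kappa\rho/(5K)} .
\]
For $\nu:=\min\{1,\kappa/(10K)\}$ this gives $\Lambda\le C$. Hence there is no minimizer when $\Lambda$ is large.
\end{proof}

\begin{proof}[Proof of (ii)]
Here $N=1$, since $1\le p_3<2/N$. Fix $0\le V_2\in C_c(\R)$ with $V_2\ge1$ on $[-1,1]$. We shall choose $d$ first, and then $\beta$ small depending on $d$. In particular, we may assume $P\le1$.

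By \eqref{eq:A2}, $E(0,u_2)\le1$. So $\|u_2\|_{H^1}$ is bounded independently of $d$, and by \eqref{eq:lambda} so is $\lambda_2$ from above. Hence $u_2''\le\omega^2u_2$ with $\omega>0$ independent of $d$ and $\beta$. The function $f:=u_2'/u_2$ is defined on all of $\R$ and satisfies $f'\le\omega^2-f^2$. This forces $|f|\le\omega$, since otherwise $f$ would blow up at a finite point. Therefore
\[
u_2(0)e^{-\omega|x|}\le u_2(x)\le u_2(0)e^{\omega|x|}.
\]

Now fix $d$ with $|\Sigma|\ge(\omega+1)^2+1$. By \eqref{eq:A1}, $u$ is bounded uniformly in $\beta$. Since $p_3\ge1$ and $\mu_1=\beta$, we have $\partial_1F(u)\le C\beta u_1$. For small $\beta$, \eqref{eq:A3} then gives $u_1''\ge(\omega+1)^2u_1$ on $\{|x|>1\}$. Hence $u_1\le Ce^{-(\omega+1)|x|}$. Using \eqref{eq:A2}, we conclude that
\[
e^{-2\omega}u_2(0)^2\le\tfrac12\int V_2u_2^2\le P\le C\beta\int u_1^2u_2^2\le C\beta\,u_2(0)^2 .
\]
As $u_2(0)>0$, this is impossible for small $\beta$.
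\end{proof}

\end{document}
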